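\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\Bis}{\mathsf{B}}
\newcommand{\Uis}{\mathsf{U}}
\newcommand{\Vis}{\mathsf{V}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\calS}{\mathbb{S}}
\newcommand{\capacity}{\mathsf{cap}}
\newcommand{\encoder}{\mathcal{E}}
\newcommand{\lpmax}{\mathrm{lp}^*_\mathrm{max}}
\newcommand{\lpmin}{\mathrm{lp}^*_\mathrm{min}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{A Short Proof of the Linear Programming Bounds on the Rate of
2-D Bit-Stuffing Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Tal and Roth which places the
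rate of a 2-D bit-stuffing encoder between the minimum and the maximum
of a linear program. We observe the output of the encoder through a
window at a uniformly random position. As the array grows, the
distribution of what we see approaches, along a subsequence, a feasible
solution whose value is exactly the rate. No auxiliary encoder and no
relaxed program are needed.

The original proof tacitly relies on a causality property of the window.
We make this property explicit, note that every encoder has such
windows, and show that without it both bounds can fail.
\end{abstract}

\section{Introduction}
Let $\calS$ be a two-dimensional (2-D) constraint over a finite alphabet
$\Sigma$ (see \cite{HalevyRoth:02}). A bit-stuffing encoder for $\calS$
fills an $M \times N$ array in two stages. A thin boundary is set first.
The remaining entries are then drawn one at a time, row after row, each
by tossing a coin whose bias is determined by a few entries written
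earlier. The tosses carry the information, so the rate of the encoder is
the entropy of the array per entry.

Bit stuffing goes back to \cite{BenderWolf:93} in one dimension, and was
studied for particular 2-D constraints in \cite{RothSiegelWolf:01} and
\cite{Halevy+:04}. For a general encoder, Tal and Roth
\cite[Theorem~4]{TalRoth:09} bounded the rate from both sides by a
linear program, whose variables describe a small window of the array.
Their proof, the only one we know of, introduces a family of
quasi-stationary encoders $\encoder^{(k)}$ and uses three lemmas about
them, two of which come from \cite{Halevy+:04}. A fourth lemma bounds
the rate by a relaxed program for each $k$, by letting
$M,N \to \infty$. A second limit, $k \to \infty$, removes the
relaxation.

In this work, we replace all of this by one average and one limit. The
rate is already an average over the positions in the array, and this
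same average supplies the stationarity that the program asks for. The
only outside facts we use are the chain rule for entropy and the
compactness of a simplex.

The statement itself calls for a correction. The proof of
\cite[Lemma~5]{TalRoth:09} asserts, without argument, that a window of
the array has a certain product distribution. We prove this
(Lemma~\ref{lemm:window}) for windows which we call \emph{causal}, and
we use causality nowhere else. Thus, our proof applies whenever that
assertion is true. The hypothesis is missing from \cite{TalRoth:09}, but
it cannot be dropped. If the encoder's neighbor set contains the left
neighbor, then for \emph{every} non-causal window the theorem has a
counterexample (Proposition~\ref{prop:counter}).\footnote{All references
to \cite{TalRoth:09} are to the arXiv text. We have not compared it with
the journal version.}

The ingredients of the proof are classical. Averaging over shifts and
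passing to a limit is the argument of Krylov and Bogolyubov
\cite{KrylovBogolyubov:37}. It is used in the same way for state--action
frequencies in Markov decision processes \cite{Derman:70}. Shift
averaging also underlies the quasi-stationarity of
\cite[\S 6]{Halevy+:04} and \cite{TalRoth:09}, where it ranges over a
fixed $k \times k$ block of shifts. Lemma~\ref{lemm:window} is an
instance of a familiar fact about Bayesian networks \cite{Pearl:00}. Our
contribution is the direct route to the theorem, together with the
condition under which it is true.

Our running example is that of \cite{TalRoth:09}: the kings constraint,
which forbids two ``1''s that are adjacent horizontally, vertically, or
diagonally in a binary array.

Sections~\ref{sec:notation}--\ref{sec:windows} set up the notation, the
encoders, and the windows. Section~\ref{sec:lp} states and proves the
theorem. Section~\ref{sec:counter}, on which the proof does not depend,
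deals with non-causal windows.

\section{Notation}
\label{sec:notation}
We mostly follow \cite{TalRoth:09}, but write shifts additively.

\begin{trivlist}
\item[\textbf{Index sets:}] For an integer $t \geq 0$, let
\[
\Bis^{(t)}_{r,s} = \set{(i,j) \in \integers^2 :
0 \leq i < r \, , \;\; 0 \leq ti + j < s} \; ,
\]
and let $\Bis_{M,N} = \Bis^{(0)}_{M,N}$. The shift of
$\Uis \subseteq \integers^2$ by $p \in \integers^2$ is $p + \Uis$. The
raster (lexicographic) order on $\integers^2$ is denoted by $\prec$.

\item[\textbf{Configurations:}] A configuration $a$ assigns a symbol
$a_p \in \Sigma$ to each index $p$ in some set. When the entries
involved are defined, we write
\[
a[\Uis] = (a_q)_{q \in \Uis} \; , \qquad
\tau_p(a,\Uis) = (a_{p+q})_{q \in \Uis} \; .
\]
The configurations on $\Uis$ that extend to a member of $\calS$ form the
set $\calS[\Uis]$. Constraints are shift invariant, so
$\tau_p(a,\Uis) \in \calS[\Uis]$ whenever $a$ satisfies $\calS$.

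\item[\textbf{Boundary and interior:}] Let
\[
\partial(\Uis,\Psi) = \set{p \in \Uis : p + \Psi \not\subseteq \Uis} \; .
\]
With $\Psi$ understood, put $\partial_{M,N} = \partial(\Bis_{M,N},\Psi)$
and $\bar\partial_{M,N} = \Bis_{M,N} \setminus \partial_{M,N}$.
\end{trivlist}

\section{Bit stuffer definitions}
\label{sec:encoder}
An encoder $\encoder = (\Psi,\mu,\bfdelta)$ has three parts:
\begin{itemize}
\item a finite \emph{neighbor set} $\Psi$, all of whose elements precede
$(0,0)$;
\item a distribution $\mu(\cdot|\varphi)$ on $\Sigma$ for each
\emph{context} $\varphi \in \calS[\Psi]$;
\item a family $\bfdelta = (\delta_{M,N})_{M,N>0}$, where $\delta_{M,N}$
is a distribution on $\calS[\partial_{M,N}]$.
\end{itemize}
Its output is a random configuration $A = A(\encoder,M,N)$ on
$\Bis_{M,N}$. The boundary $A[\partial_{M,N}]$ is drawn from
$\delta_{M,N}$. Then, for $p \in \bar\partial_{M,N}$ in raster order,
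$A_p$ is drawn from $\mu(\cdot|\tau_p(A,\Psi))$. The output is required
to lie in $\calS[\Bis_{M,N}]$. No relation is assumed between the
distributions $\delta_{M,N}$ for different sizes. The \emph{rate} is
\[
R(\encoder) = \liminf_{M,N \to \infty} R_{M,N} \; ,
\]
where
\[
R_{M,N} = \frac{H(A[\bar\partial_{M,N}] \mid A[\partial_{M,N}])}{MN} \; .
\]
We denote the entropy of the coin used in context $\varphi$ by
\[
h(\varphi) = -\sum_{w \in \Sigma} \mu(w|\varphi) \log_2 \mu(w|\varphi) \; .
\]

In the running example, the boundary is all zero and
\begin{equation}
\label{eq:PsiRunning}
\Psi = \set{(0,-2),(0,-1),(-1,-1),(-1,0),(-1,1)} \; .
\end{equation}
A ``1'' is written with probability $0.258132$ if the context is all
zero, with probability $0.312231$ if its only ``1'' is at $(0,-2)$, and
never otherwise.

\section{Causal windows}
\label{sec:windows}
Fix $r,s > 0$ and $t \geq 0$ such that some shift
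$(u,v) + \Bis^{(t)}_{r,s}$ contains $\Psi \cup \set{(0,0)}$, and take
the last such $(u,v)$ in raster order. The \emph{window} and its
boundary are
\[
\Lambda = (u,v) + \Bis^{(t)}_{r,s} \; , \qquad
\Gamma = \partial(\Lambda,\Psi) \; .
\]
We have $\Psi \subseteq \Gamma$. Indeed, if some $q \in \Psi$ were not
in $\Gamma$, then the later shift $-q + \Lambda$ would also contain
$\Psi \cup \set{(0,0)}$.

Say that an index $q$ \emph{depends on} $q'$ if $q' - q$ is a sum of one
or more elements of $\Psi$, with repetitions allowed. The window is
\emph{causal} if no index in $\Gamma$ depends on an index in
$\Lambda \setminus \Gamma$. The following test is easy to apply.

\begin{lemm}
\label{lemm:slope}
The window is causal if
\begin{equation}
\label{eq:slope}
ti + j \leq 0 \quad \mbox{for all} \quad (i,j) \in \Psi \; .
\end{equation}
\end{lemm}

\begin{IEEEproof}
In the coordinates $(i,\, ti+j)$, the window is a rectangle and adding
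an element of $\Psi$ increases neither coordinate. Suppose that
$q \in \Lambda$ depends on $q' \in \Lambda \setminus \Gamma$. For each
$\psi \in \Psi$, the index $q + \psi$ lies, in both coordinates, between
$q' + \psi \in \Lambda$ and $q \in \Lambda$. So
$q + \Psi \subseteq \Lambda$, and $q \notin \Gamma$.
\end{IEEEproof}

Every neighbor set satisfies (\ref{eq:slope}) once $t$ is large enough,
so causality excludes no encoder. For (\ref{eq:PsiRunning}), any
$t \geq 1$ will do.

\section{Linear program}
\label{sec:lp}
The variables of the program form a probability vector
$\pi = (\pi(z))_{z \in \calS[\Gamma]}$. It defines a random
configuration $Y$ on $\Lambda$: for $y \in \calS[\Lambda]$,
\begin{equation}
\label{eq:ProbY}
\Prob(Y = y) = \pi(y[\Gamma])
\prod_{q \in \Lambda \setminus \Gamma} \mu(y_q | \tau_q(y,\Psi)) \; .
\end{equation}
The probability of an event concerning $Y$ is a sum of such terms, and
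is therefore a linear form in $\pi$. Let
\[
\Lambda' = (u,v) + \Bis^{(t)}_{r,s-1} \; , \qquad
\Lambda'' = (u,v) + \Bis^{(t)}_{r-1,s} \; ,
\]
and let $\Gamma' = \partial(\Lambda',\Psi)$ and
$\Gamma'' = \partial(\Lambda'',\Psi)$.\footnote{The definitions of
$\Lambda'$ and $\Lambda''$ are interchanged in \cite{TalRoth:09}. This
is evidently a misprint, since it moves the shifted sets outside
$\Lambda$. Our proof gives (\ref{eq:stationary}) for every pair
$(\Delta,e)$ such that $\Delta$ and $e + \Delta$ lie in $\Lambda$.} The
program of Tal and Roth is shown in Figure~\ref{fig:lp}.

\begin{figure}[t]
\hrule
\vspace{1.5ex}
\small
Minimize (maximize)
\[
f(\pi) = \sum_{z \in \calS[\Gamma]} \pi(z) \, h(z[\Psi])
\]
over the probability vectors $\pi$ on $\calS[\Gamma]$ that satisfy
\begin{equation}
\label{eq:stationary}
\Prob(Y[\Delta] = x) = \Prob(\tau_e(Y,\Delta) = x) \; , \quad
x \in \calS[\Delta] \; ,
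\end{equation}
both for $\Delta = \Gamma'$, $e = (0,1)$, and for $\Delta = \Gamma''$,
$e = (1,-t)$.
\vspace{1.5ex}
\hrule
\caption{The linear program, with minimum $\lpmin$ and maximum $\lpmax$.}
\label{fig:lp}
\end{figure}

\begin{theo}
\label{theo:main}
If the window is causal, then the program in Figure~\ref{fig:lp} has a
feasible solution $\pi^*$ with $f(\pi^*) = R(\encoder)$. In particular,
\[
\lpmin \leq R(\encoder) \leq \lpmax \; .
\]
\end{theo}

Before the proof, we check that (\ref{eq:ProbY}) describes what is seen
through the window at any one position.

\begin{lemm}
\label{lemm:window}
Let the window be causal and let $p + \Lambda \subseteq \Bis_{M,N}$.
Then $\tau_p(A,\Lambda)$ is distributed as in (\ref{eq:ProbY}), with
$\pi$ the distribution of $\tau_p(A,\Gamma)$.
\end{lemm}

\begin{IEEEproof}
Toss all the coins in advance. That is, for each
$q \in \bar\partial_{M,N}$ and each context $\varphi$, draw
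$C(q,\varphi)$ from $\mu(\cdot|\varphi)$, independently of each other
and of the boundary, and let the encoder write
$A_q = C(q,\tau_q(A,\Psi))$.

If $q \in \Lambda \setminus \Gamma$, then
$p + q \in \bar\partial_{M,N}$. Going over these $q$ in raster order, we
see that $\tau_p(A,\Lambda) = y$ if and only if
$\tau_p(A,\Gamma) = y[\Gamma]$ and
\[
C(p+q, \tau_q(y,\Psi)) = y_q \quad \mbox{for all} \quad
q \in \Lambda \setminus \Gamma \; .
\]
An entry of $A$ is determined by $A[\partial_{M,N}]$ and by the coins at
its own index and at the indexes on which that index depends. So, by
causality, $\tau_p(A,\Gamma)$ involves no coin located in
$p + (\Lambda \setminus \Gamma)$. The events listed above are thus
independent, and the product of their probabilities is (\ref{eq:ProbY}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:main}]
For large $M$ and $N$, the positions of the window,
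\[
\Uis = \set{p : p + \Lambda \subseteq \Bis_{M,N}} \; ,
\]
form a rectangle of $M - O(1)$ rows and $N - O(1)$ columns inside
$\bar\partial_{M,N}$. Choose $P \in \Uis$ uniformly and independently of
$A$, and let $\pi_{M,N}$ be the distribution of $\tau_P(A,\Gamma)$.
Since (\ref{eq:ProbY}) is linear in $\pi$, Lemma~\ref{lemm:window} shows
that for $\pi = \pi_{M,N}$ we may take $Y = \tau_P(A,\Lambda)$.

The two sides of (\ref{eq:stationary}) are then the averages of
$\Prob(\tau_p(A,\Delta) = x)$ over $p \in \Uis$ and over
$p \in e + \Uis$. These two sets differ in $O(M+N)$ indexes. Hence,
$\pi_{M,N}$ satisfies (\ref{eq:stationary}) up to an error of
$O(1/M + 1/N)$.

Next, by the chain rule in raster order,
\begin{align*}
MN \cdot R_{M,N}
&= \sum_{p \in \bar\partial_{M,N}} \Exp \, h(\tau_p(A,\Psi)) \\
&= \size{\Uis} \cdot f(\pi_{M,N}) + O(M+N) \; ,
\end{align*}
because only $O(M+N)$ terms have $p \notin \Uis$, and
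$0 \leq h \leq \log_2 \size{\Sigma}$. Hence,
$f(\pi_{M,N}) = R_{M,N} + O(1/M + 1/N)$.

Take a sequence of sizes, with $M,N \to \infty$, along which
$R_{M,N} \to R(\encoder)$. By compactness, $\pi_{M,N}$ converges along a
subsequence to a probability vector $\pi^*$. Both errors vanish in the
limit, so $\pi^*$ satisfies (\ref{eq:stationary}) and
$f(\pi^*) = R(\encoder)$.
\end{IEEEproof}

\emph{Remark:} The argument applies equally to any other limit point of
$R_{M,N}$, such as the upper limit. Also,
$MN \cdot R_{M,N} \leq \log_2 \size{\calS[\Bis_{M,N}]}$, so we recover
the lower bound on capacity of \cite[Corollary~6]{TalRoth:09}:
\[
\lpmin \leq \capacity(\calS) = \lim_{M,N \to \infty}
\frac{\log_2 \size{\calS[\Bis_{M,N}]}}{MN} \; .
\]

For the running example, Tal and Roth solved the program with $r=4$,
$s=5$, $t=1$, and reported
\[
0.42430953 \leq R(\encoder) \leq 0.42442765 \; .
\]
This window is causal by Lemma~\ref{lemm:slope}, so
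Theorem~\ref{theo:main} applies to it. The tables in \cite{TalRoth:09}
do not list their windows, and are covered provided that those windows
are causal.

\section{Non-causal windows}
\label{sec:counter}
Suppose that $(0,-1) \in \Psi$ and that (\ref{eq:slope}) fails. Then
$\Gamma$ contains indexes at the right end of the window. In
(\ref{eq:ProbY}) these are filled before their left neighbors, whereas
the encoder fills them afterwards. We now show that this breaks the
theorem itself.

\begin{prop}
\label{prop:counter}
Let $\Psi$ contain $(0,-1)$, and let $\Lambda$ be a window for which
(\ref{eq:slope}) fails. For each integer $m \geq 1$, there are a
constraint and an encoder $\encoder$ with neighbor set $\Psi$ such that
\[
R(\encoder) = 1/2 \quad \mbox{and} \quad \lpmin = \lpmax = \log_2 m \; .
\]
\end{prop}

\begin{IEEEproof}
Let $\Sigma = \set{0,1,2} \cup F$, where $F$ consists of $m$ further
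symbols, and let $\calS$ contain all arrays. The function $\mu$ looks
only at the left neighbor. After $0$ it writes $0$ or $1$ with equal
probability, after $1$ it writes $2$, and after $2$ it writes $0$. After
a symbol of $F$ it writes a uniformly random symbol of $F$.

Draw the boundary entries independently from the distribution
$(1/2,1/4,1/4)$ on $\set{0,1,2}$. This distribution is preserved by
$\mu$, so every entry of $A$ has it. Thus, each interior entry
contributes half a bit, and $R(\encoder) = 1/2$.

The uniform distribution on $F^\Gamma$ is feasible, since it makes $Y$
uniform on $F^\Lambda$. Now let $\pi$ be any feasible solution. It
suffices to show that $Y_{0,-1} \in F$ with probability $1$, for then
$f(\pi) = \log_2 m$.

Take $(i,j) \in \Psi$ with $ti + j > 0$. Necessarily $i < 0$, so
$\Lambda$ has a row $-1$. By the choice of $(u,v)$, the top row of
$\Lambda$ meets $\Psi$. Hence, $\Gamma''$ contains all of row $-1$, and
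$\Gamma'$ contains all of it but the last index. By
(\ref{eq:stationary}), the first $s-1$ entries of row $-1$ of $Y$ are
distributed like its last $s-1$ entries, and row $0$ is distributed like
row $-1$. Therefore, all entries of row $0$ have the same distribution,
and so do all pairs of consecutive entries in it.

The last index of row $0$ is in $\Gamma$, since adding $(i,j)$ takes it
outside $\Lambda$, while $(0,0) \in \Lambda \setminus \Gamma$. So there
is an $\ell$ with $(0,\ell) \in \Lambda \setminus \Gamma$ and
$(0,\ell+1) \in \Gamma$. Write
\[
(X_1,X_2,X_3) = (Y_{0,\ell-1}, Y_{0,\ell}, Y_{0,\ell+1}) \; .
\]
In (\ref{eq:ProbY}), both $X_1$ and $X_3$ are drawn before $X_2$.
Suppose that $\Prob(X_1 = 0, X_3 = w) > 0$ for some $w$. Then
$(X_2,X_3)$ takes each of the values $(0,w)$ and $(1,w)$ with positive
probability, and hence so does $(X_1,X_2)$. But under $\mu$ no symbol
can follow both $0$ and $1$. We conclude that the symbol $0$ has
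probability zero in row $0$. The same then holds for $2$ and for $1$, as
\begin{align*}
\Prob(X_1 = 2) &\leq \Prob(X_2 = 0) = 0 \; , \\
\Prob(X_1 = 1) &\leq \Prob(X_2 = 2) = 0 \; .
\end{align*}
Thus, $Y_{0,-1} \in F$ with probability $1$.
\end{IEEEproof}

The upper bound fails for $m = 1$, and the lower bound fails for
$m = 2$. The proposition applies, for instance, to the neighbor set
(\ref{eq:PsiRunning}) with $r=4$, $s=5$, $t=0$, which is one of the two
windows drawn in \cite[Fig.~4]{TalRoth:09}.

Together, Lemma~\ref{lemm:slope}, Theorem~\ref{theo:main}, and
Proposition~\ref{prop:counter} show that when $(0,-1) \in \Psi$, three
statements are equivalent: condition (\ref{eq:slope}) holds; the window
is causal; and the bounds are valid for all constraints and all encoders
with neighbor set $\Psi$.

\emph{Remark:} A non-causal window can still be used if the program is
changed. For $q \in \Lambda \setminus \Gamma$, let $\Vis_q$ consist of
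the indexes in $\Lambda \setminus \set{q}$ that do not depend on $q$.
Take the distribution of $Y$ on $\calS[\Lambda]$ as the variable, and
replace (\ref{eq:ProbY}) by the linear requirements
\begin{multline*}
\Prob(Y_q = w, \; Y[\Vis_q] = x) \\
= \mu(w|\tau_q(x,\Psi)) \cdot \Prob(Y[\Vis_q] = x)
\end{multline*}
for all $q \in \Lambda \setminus \Gamma$, $w \in \Sigma$, and
$x \in \calS[\Vis_q]$. Each $\tau_p(A,\Lambda)$ with $p \in \Uis$
satisfies them, because $\tau_p(A,\Vis_q)$ involves no coin at $p+q$.
The proof of Theorem~\ref{theo:main}, applied to the distribution of
$\tau_P(A,\Lambda)$, then gives both bounds for every window. When the
window is causal, $\Vis_q$ contains $\Gamma$ and all indexes of
$\Lambda$ preceding $q$. The new requirements then imply
(\ref{eq:ProbY}), so nothing is lost.

\end{document}
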